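\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\im}{Im}

\title{Finite-gap seeds and the complete Darboux construction of gain-and-loss potentials of Wadati type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
All smooth potentials $-(\vartheta^2+i\vartheta_x)$, with $\vartheta$ real, that arise from a real potential by a Darboux transformation of any order are determined. No decay, periodicity or symmetry is assumed. We find the admissible real potentials, the least order of the transformation, and the exact condition for a real spectrum. A Wronskian formula gives every case with simple band edges. For periodic $\vartheta$ the construction is exhaustive: the spectrum is real if and only if the potential is a Darboux partner of a real one. We also determine which band structures occur, and which of these lattices are similar to Hermitian systems.
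\end{abstract}

\section{Introduction}

A paraxial beam in a medium with gain and loss obeys a Schr\"odinger equation with a complex potential. Much attention has gone to the Wadati potentials \cite{Wad08},
\be
V=-(\vartheta^2+i\vartheta_x),\qquad \vartheta:\R\to\R ,
\label{wadati}
\ee
where a single profile $\vartheta$ controls both guiding and gain. Their Hamiltonians are intertwined with their adjoints by a first-order operator \cite{Nix16}. The spectrum is real when the associated focusing Zakharov--Shabat spectrum lies on the real and imaginary axes. This holds for localized single-lobe profiles \cite{Kla02}, but not in general.

A different source of real spectra is the Darboux transformation of a real potential, called the seed \cite{And99,Ros15}. Rosas-Ortiz and Cruz y Cruz \cite{RC} asked when the two constructions meet. For first-order transformations, with an integration constant $\vartheta_0$ set to zero, they found that the seed must be the free particle, and they obtained the bright soliton $\vartheta=\kappa\sech\kappa x$. Reflectionless complex Scarf potentials provide examples of higher order \cite{Cor12}.

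For periodic profiles, the closest results are stated for the Zakharov--Shabat operator. Biondini, Oregero and Tovbis \cite{BOT} proved that a spectrum confined to the two axes has finitely many bands. Together with Luo \cite{BLOT}, they showed that the spectrum of $A\operatorname{dn}(x,m)$, $0<m<1$, is so confined exactly when $A$ is an integer. These works supply a necessary condition and an explicit family.

Here we answer the question of \cite{RC} at every order and for every smooth real seed (Theorem~\ref{main}). We give a closed formula for the profiles (Theorem~\ref{explicit}). We then show that all periodic Wadati potentials with real spectrum are Darboux partners of real potentials, and we find all their spectra (Theorem~\ref{lattice}).

The tools come from finite-gap theory \cite{Dub75,Its75,GH03}. It is known that two intertwiners combine into an odd-order symmetry \cite{And03,Cor12}. The idea that Darboux transformations connect potentials with the same spectral curve goes back to Burchnall and Chaundy \cite{BC28}; see also \cite{EK82,GH00}. Our task is to make this connection while keeping the profile real, the seed real and nonsingular, the factorization energies real, and the order minimal.

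Section~\ref{model} states the problem and gives the classification. Section~\ref{optical} contains the explicit profiles and the results on lattices. We conclude in Section~\ref{end}. Two spectral lemmas are proved in Appendix~\ref{app}.

\section{Problem formulation}
\label{model}

All potentials are smooth on $\R$. We write $H=-\partial_x^2+V$, $H_0=-\partial_x^2+V_0$ and $p=-i\partial_x$. A bar on a polynomial or a differential operator conjugates its coefficients, and $\dagger$ is the formal adjoint.

We call $V$ a \emph{Darboux partner of order $n$} of $V_0$ if
\be
HA=AH_0,\qquad A=\partial_x^n+\beta\,\partial_x^{n-1}+\cdots ,
\label{darboux}
\ee
where $A$ has smooth complex coefficients. Then $V=V_0+2\beta_x$. On solutions of $H_0\varphi=E\varphi$, written as columns $(\varphi,\varphi_x)^T$, the operator $A$ acts by a matrix $D(x,E)$ that is polynomial in $E$. Wronskians are constant, so
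\[
P(E)=\det D(x,E)
\]
does not depend on $x$. The leading terms show that $P$ is monic of degree $n$. Its zeros are the \emph{factorization energies}, at which $A$ annihilates a solution.

Conversely, a row of polynomials in $E$ defines a differential operator, once $E^j$ is replaced by $H_0^j$ acting first. Two operators that agree on the solutions for all $E$ are equal.

We need a polynomial version of the Ermakov equation used in \cite{RC}; the facts that follow are standard \cite{GH03}. A traceless matrix maps solutions of $H\psi=E\psi$ to solutions exactly when it has the form
\be
Z=\begin{pmatrix}-\frac12F_x&F\\ (V-E)F-\frac12F_{xx}&\frac12F_x\end{pmatrix},
\qquad F_{xxx}=4(V-E)F_x+2V_xF .
\label{Z}
\ee
Then $Z^2=-R$, where the invariant
\be
R=(E-V)F^2+\tfrac12FF_{xx}-\tfrac14F_x^2
\label{R}
\ee
is independent of $x$. For $\alpha=\sqrt F$, this is the Ermakov equation $\alpha_{xx}=(V-E)\alpha+R/\alpha^3$.

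If $F$ is polynomial in $E$, its leading coefficient is constant by (\ref{Z}). We call a monic solution an \emph{Ermakov polynomial}. If one exists, $V$ has \emph{finite genus}, and the \emph{genus} is the least degree $n$. Subtraction of leading terms shows that every polynomial solution is the minimal one times a polynomial in $E$. The minimal $Z$ vanishes at no $(x,E_*)$, since otherwise it could be divided by $E-E_*$. Its invariant $R$, monic of degree $2n+1$, is the \emph{spectral polynomial} of $V$.

Given an Ermakov polynomial of degree $n$, put $E=k^2$ and $w=\sqrt R\sim k^{2n+1}$ for large $|k|$. The solution on which $Z$ equals $iw$ is the Bloch wave
\be
\psi(x,k)=\exp\int_0^x m\,dx,\qquad m(x,k)=\frac{\frac12F_x+iw}{F}=ik+O(1/k).
\label{bloch}
\ee
The estimate is uniform in $\arg k$ and locally uniform in $x$.

Finally, suppose that (\ref{darboux}) holds and that $V_0$ and $V$ have minimal matrices $Z_0$ and $Z$. Then $DZ_0\adj D=qZ$ for a polynomial $q(E)$, so
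\be
P^2R_0=q^2R .
\label{same}
\ee
In particular, $R_0$ and $R$ have the same zeros of odd multiplicity.

\subsection{The nonlinear equation for the profile}
\label{profile}

For the potential (\ref{wadati}) we have
\[
H=(p-\vartheta)(p+\vartheta),\qquad (p+\vartheta)H=H^\dagger(p+\vartheta).
\]
If (\ref{darboux}) holds with $V_0$ real, then also $A^\dagger H^\dagger=H_0A^\dagger$. Therefore
\be
[\,H,\;AA^\dagger(p+\vartheta)\,]=0,\qquad [\,H_0,\;A^\dagger(p+\vartheta)A\,]=0 .
\label{commute}
\ee
Both symmetries have order $2n+1$, so the upper right entries of their matrices have degree $n$ in $E$. Taking traceless parts, we see that \emph{$V$ and $V_0$ have genus at most $n$}.

We now describe the Wadati potentials of genus $n$. In the variables $\psi$ and $\chi=(p+\vartheta)\psi$, the equation $H\psi=E\psi$ reads
\be
\psi_x=-i\vartheta\psi+i\chi,\qquad \chi_x=iE\psi+i\vartheta\chi .
\label{ZS}
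\ee
The minimal matrix $-iZ$ becomes
\[
L=\begin{pmatrix}-a&F\\ C&a\end{pmatrix},
\]
and the condition that it preserve solutions is
\be
F_x=2i(a-\vartheta F),\qquad a_x=i(EF-C),\qquad C_x=2i(\vartheta C-Ea).
\label{lax}
\ee
Thus $a=\vartheta E^n+\cdots$, and $C$ is monic of degree $n+1$.

Since $\vartheta$ is real, the triple $(E\bar a,\bar C,E^2\bar F)$ solves (\ref{lax}) in place of $(a,F,C)$. By minimality it equals $(E-e)(a,F,C)$ for a constant $e$. The last two components give $(E-e)(E-\bar e)=E^2$, so $e=0$. Hence $a$ is real and $C=E\bar F$. Writing $F=f+ig$ with real polynomials $f$ and $g$, we obtain
\be
f_x=2\vartheta g,\qquad g_x=2(a-\vartheta f),\qquad a_x=-2Eg,
\label{system}
\ee
where
\be
f=E^n+\cdots,\quad \deg g<n,\quad a=\vartheta E^n+\cdots,\qquad R=E(f^2+g^2)+a^2 .
\label{squares}
\ee
This is a stationary equation of the focusing modified Korteweg--de Vries hierarchy, written as an autonomous system for $3n+1$ real coefficients. The derivation is local, so it is valid on any interval.

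Conversely, take any real initial polynomials of the form (\ref{squares}). The conservation of $R$ at $n+1$ positive energies bounds all their coefficients. The solution therefore exists on $\R$, and $\vartheta$ is analytic and bounded, as are all its derivatives. In particular, the integral of $\im V=-\vartheta_x$ over any interval is uniformly bounded, so gain and loss are balanced. The function $f+ig$ is an Ermakov polynomial of $V$, and it is minimal exactly when $f$, $g$ and $a$ have no common zero. In that case $R>0$ for $E>0$.

One family of initial data will be used repeatedly. Given real numbers $\kappa_0,\dots,\kappa_{2n}$, define real polynomials $b$ and $P_\kappa$ by
\be
b(k^2)+ikP_\kappa(k^2)=(-1)^n\prod_{j=0}^{2n}(\kappa_j+ik).
\label{bP}
\ee
Then $P_\kappa$ is monic of degree $n$, the coefficient of $E^n$ in $b$ is $\sum_j\kappa_j$, and
\be
b^2+EP_\kappa^2=\prod_{j=0}^{2n}(E+\kappa_j^2).
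\label{Rk}
\ee
The data $(f,g,a)=(P_\kappa,0,b)$ at $x=0$ thus give a profile with invariant (\ref{Rk}). This profile is even, because (\ref{system}) is invariant under $(x,g)\to(-x,-g)$. Its potential is therefore parity-time symmetric.

\subsection{Classification at arbitrary order}

We now decide which solutions of (\ref{system}) have a real seed.

\begin{theorem}\label{main}
Let $V$ be a Wadati potential.
\begin{enumerate}
\item[(i)] $V$ is a Darboux partner of a real potential if and only if it has finite genus and every zero of odd multiplicity of its spectral polynomial $R$ is real. The least possible order equals the genus.
\item[(ii)] For such a partner, the following are equivalent: $\Sp(H)\subset\R$; all zeros of $R$ are real; $V$ is obtained from some real seed with only real factorization energies. When they hold, real factorization energies can be achieved at the least order, and
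\[
\Sp(H)=\{E\in\R: R(E)\ge0\}.
\]
\item[(iii)] A real potential has a Darboux partner of Wadati type if and only if it has finite genus and its spectral polynomial is nonnegative on $[0,\infty)$.
\end{enumerate}
\end{theorem}

The proof uses four lemmas. The first two are proved in Appendix~\ref{app}.

\begin{lemma}\label{realseed}
The spectral polynomial of a real potential of finite genus has only real zeros.
\end{lemma}

\begin{lemma}\label{spectrum}
For a Wadati potential of finite genus, every zero of $R$ belongs to $\Sp(H)$. If all these zeros are real, then $\Sp(H)=\{E\in\R:R(E)\ge0\}$.
\end{lemma}

The third is a form of the transference of \cite{BC28,EK82}. We prove it directly because we need the bound on the order and the smoothness of the coefficients, also for multiple zeros.

\begin{lemma}\label{connect}
Suppose that $V_0$ and $V$ have Ermakov polynomials of degree $n$, not necessarily minimal, with the same invariant. Then $V$ is a Darboux partner of $V_0$ of order at most $n$.
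\end{lemma}

\begin{proof}
We first work at $x=0$. The determinant of $Z_0-Z_{11}I$ is $Z_{11}^2+R=-FZ_{21}$, a multiple of $F$. By the Smith normal form, the image of this matrix on $(\C[E]/(F))^2$ has dimension at most $n$. The polynomial rows $d=(d_1,d_2)$ with $2\deg d_1\le n$ and $2\deg d_2+1\le n$ form a space of dimension $n+1$. So there are such a row $d\neq0$ and a polynomial row $\tilde d$ with
\[
dZ_0=Z_{11}d+F\tilde d .
\]
Let $D_*$ have rows $d$ and $\tilde d$. The matrix $X=D_*Z_0-ZD_*$ has zero first row. It also satisfies $ZX=-XZ_0$, because $Z^2=Z_0^2=-R$. The first row of this identity shows that the second row of $X$ vanishes. Hence $D_*Z_0=ZD_*$.

Let $\Phi$ and $\Phi_0$ be the fundamental matrices equal to $I$ at $x=0$, and put $D=\Phi D_*\Phi_0^{-1}$. This matrix is smooth in $x$, entire in $E$, and maps solutions for $H_0$ to solutions for $H$. It sends the Bloch wave of $V_0$ to $c(k)$ times that of $V$, where $c=d_1+d_2m_0(0,k)$. The leading powers of these two terms have opposite parity. Thus $c=c_0k^r(1+O(1/k))$, with $c_0\ne0$ and $r\le n$. By (\ref{bloch}),
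\be
D_{11}+D_{12}\,m_0(x,\pm k)=c_0(\pm k)^r\bigl(1+O(1/k)\bigr).
\label{liouville}
\ee
Solving these two equations gives $D_{11}=O(k^r)$ and $D_{12}=O(k^{r-1})$. Both entries are therefore polynomials in $E$, and they define an operator $A$ with $HA=AH_0$. By (\ref{liouville}), it has order $r$ and a constant nonzero leading coefficient.
\end{proof}

We recall the classical existence theorem for real finite-gap potentials \cite{Dub75,Its75,GH03}. Let $S(E)=\prod_{j=0}^{2s}(E-E_j)$, with $E_0<\dots<E_{2s}$, and let $\Gamma$ be the compact curve $y^2=S(E)$. It has one oval over each band $[E_{2j-2},E_{2j-1}]$ and one over each gap $[E_{2j-1},E_{2j}]$, for $1\le j\le s$. Let the divisor $\mathcal D$ consist of one point on each gap oval, lying over $\mu_1,\dots,\mu_s$. Then there is a smooth real $V_0$ with spectral polynomial $S$, such that $F_0(0,E)=\prod_j(E-\mu_j)$ and $\mathcal D$ is the divisor of finite poles of $m_0$ at $x=0$.

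\begin{lemma}\label{energies}
Let $V$ be a Wadati potential of genus $n$ with $R=\rho^2S$, where $\rho$ is monic and $S$ is as above. Every real $V_0$ with spectral polynomial $S$ is a seed of $V$ of order $n$. It can be chosen so that $P/\rho$ is a polynomial of degree $s$ with one zero in each of the $s$ finite bands.
\end{lemma}

\begin{proof}
Lemma~\ref{connect}, applied to $\rho F_0$ and $F$, gives a transformation of order at most $n$. By (\ref{commute}) the order is exactly $n$.

For each zero $E_*$ of $R$, the function $F(\cdot,E_*)$ is a nonzero solution of the linear equation in (\ref{Z}), so its zeros are isolated. After a translation we may assume that $F(0,E)$ and $R$ have no common zero. We work at $x=0$ and denote the exchange of sheets by $*$.

The function $m=(\frac12F_x+i\rho y)/F$ is meromorphic on $\Gamma$. The product of $\frac12F_x\pm i\rho y$ is divisible by $F$, and the two factors do not vanish together over a zero of $F$. So the divisor $\mathcal M$ of finite poles of $m$ has degree $n$, and $\mathcal M+\mathcal M^*$ is the zero divisor of $F$. Note that $\mathcal M$ does not depend on the seed.

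We have
\be
D\,(1,m_0)^T=c\,(1,m)^T,
\label{vector}
\ee
where $c$ is meromorphic on $\Gamma$ with a pole of order $n$ at infinity. Let $(c)_{\rm fin}$ be the finite part of its divisor. Since $D$ is polynomial, comparison of orders in (\ref{vector}) shows that
\[
\mathcal P=(c)_{\rm fin}-\mathcal M+\mathcal D
\]
is effective. Its degree is $s$. The determinant of (\ref{vector}) on the two sheets gives $cc^*=PF/(\rho F_0)$. Hence $\mathcal P+\mathcal P^*$ is the finite divisor of $P/\rho$. So $P/\rho$ is a polynomial whose zeros are the projections of $\mathcal P$. This settles the case $s=0$.

For $s\ge1$, let $\mathcal A$ be the Abel map based at infinity. Abel's theorem gives
\be
\mathcal A(\mathcal P)=\mathcal A(\mathcal D)-\mathcal A(\mathcal M).
\label{abel}
\ee
Let $\mathcal Q$ range over the divisors with one point on each band oval. Consider the map
\[
(\mathcal D,\mathcal Q)\mapsto\mathcal A(\mathcal D)-\mathcal A(\mathcal Q)
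\]
from a real torus of dimension $2s$ to the Jacobian. Its derivative along the oval of a point over $E$ is a nonzero multiple of $(1,E,\dots,E^{s-1})$, because $dE/y$ has no finite zero. The multiple is real on a band and imaginary on a gap. Two Vandermonde determinants now show that the map is a local diffeomorphism. Its image is open and compact, so it is onto.

Choose $(\mathcal D,\mathcal Q)$ with image $\mathcal A(\mathcal M)$. Then $\mathcal A(\mathcal P)=\mathcal A(\mathcal Q)$ by (\ref{abel}). The points of $\mathcal Q$ have distinct finite projections, so $\mathcal Q$ is nonspecial. Therefore $\mathcal P=\mathcal Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) By (\ref{commute}), a partner of order $n$ and its seed have genus at most $n$. Equation (\ref{same}) and Lemma~\ref{realseed} show that the zeros of $R$ of odd multiplicity are real. Lemma~\ref{energies} gives the converse, with order equal to the genus.

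(ii) Lemma~\ref{spectrum} gives the equivalence of the first two conditions and the formula for the spectrum. If $P$ has only real zeros, so does $R$, by (\ref{same}) and Lemma~\ref{realseed}. If $R$ has only real zeros, so does $\rho$, and Lemma~\ref{energies} provides real factorization energies at the least order.

(iii) By (\ref{squares}), $R$ has no positive zero of odd multiplicity. By (\ref{commute}) and (\ref{same}), the seed has finite genus and its real monic polynomial $R_0$ has the same property. Thus $R_0\ge0$ on $[0,\infty)$. Conversely, this inequality and Lemma~\ref{realseed} give $R_0=\rho^2\prod_j(E+\kappa_j^2)$ with real $\kappa_j$. Take the profile generated by (\ref{bP}), multiply its Ermakov polynomial by $\rho$, and apply Lemma~\ref{connect}.
\end{proof}

\section{Gain-and-loss potentials with real spectrum}
\label{optical}

The factorization energies can be computed from the band edges, and the profile can be computed from the Bloch waves of the seed.

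\begin{theorem}\label{explicit}
Let $n\ge1$ and $\kappa_0,\dots,\kappa_{2n}\in\R$. Assume that $P_\kappa$ has $n$ distinct real zeros $\epsilon_l$ and that $\lambda_l=b(\epsilon_l)\neq0$ for each $l$. Let $V_0$ be any real potential with spectral polynomial (\ref{Rk}), and let $W$ be the Wronskian of
\be
u_l(x)=|F_0(x,\epsilon_l)|^{1/2}\exp\Bigl(-i\lambda_l\int_0^x\frac{dx}{F_0(x,\epsilon_l)}\Bigr),\qquad l=1,\dots,n .
\label{ul}
\ee
Then $W$ has no real zeros, and $V_0-2(\log W)_{xx}$ is the Wadati potential with profile
\be
\vartheta=\sum_{j=0}^{2n}\kappa_j+2\im\frac{W_x}{W}.
\label{formula}
\ee
Its spectrum is real. Every nonconstant profile of finite genus whose spectral polynomial has only real simple zeros is of this form, with distinct $\kappa_j^2$.
\end{theorem}

The assumptions on $P_\kappa$ hold whenever all $\kappa_j$ are positive. Indeed, by (\ref{bP}) one then has $\epsilon_l=k_l^2$, where $k_l>0$ is the unique solution of $\sum_j\arctan(k_l/\kappa_j)=l\pi$.

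\begin{proof}
Let $R$ denote (\ref{Rk}). Since $R(\epsilon_l)=\lambda_l^2>0$, Eq.~(\ref{R}) shows that the real function $F_0(x,\epsilon_l)$ never vanishes. So $u_l$ is a smooth solution at energy $\epsilon_l$, on which $-iZ_0$ equals $-\lambda_l$. The coefficients of $F_0$ solve the autonomous system (\ref{coeff}) below, so $V_0$ and $W$ are analytic. Also $W\not\equiv0$, because the $u_l$ are linearly independent.

Work on a maximal interval where $W\ne0$. Let $A$ be the monic operator whose kernel is spanned by the $u_l$. By Crum's theorem \cite{Cru55}, it satisfies (\ref{darboux}) with $\beta=-W_x/W$. Its determinant is $P=P_\kappa$. Consider
\[
Q=P^{-1}\,\bar D\,(b-iZ_0)\,D^{-1},
\]
which maps solutions for $V$ to solutions for $\bar V$. We claim that $Q$ is polynomial in $E$.

Put $t=E-\epsilon_l$ and choose the branch $w=\sqrt R$ with $w(\epsilon_l)=-\lambda_l$. From $(b+w)(b-w)=-EP^2$ we get $b+w=O(t^2)$. Use a local holomorphic basis of solutions in which $-iZ_0=\diag(w,-w)$. At $t=0$ it consists of multiples of $u_l$ and $\bar u_l$, which are annihilated by $A$ and $\bar A$, respectively. Hence
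\[
D=D_1\diag(t,1),\qquad \bar D=D_2\diag(1,t),
\]
with $D_1$ and $D_2$ holomorphic. They are invertible because $\epsilon_l$ is a simple zero of $P$. It follows that
\[
PQ=D_2\diag\bigl((b+w)/t,\;t(b-w)\bigr)D_1^{-1}=O(t),
\]
which proves the claim.

The differential operator $\hat Q$ defined by $Q$ satisfies
\[
\hat Q\,A\,P(H_0)=\bar A\,\bigl(b(H_0)+Y_0\bigr).
\]
Here $Y_0$ is the operator defined by $-iZ_0$. It equals $p^{2n+1}$ plus terms of order at most $2n-1$. Comparing the two highest orders gives $\hat Q=p+\vartheta$, with $\vartheta=\sum_j\kappa_j+i(\beta-\bar\beta)$. This is the real function (\ref{formula}).

Moreover, $\det Q=(b^2-R)/P^2=-E$. So $p+\vartheta$ annihilates a nonzero solution of $H\psi=0$, and $V=\psi_{xx}/\psi=-\vartheta^2-i\vartheta_x$. By Section~\ref{profile}, $V$ is bounded on our interval. A finite endpoint would be a zero of $W$, and hence a double pole of $V$. The interval is therefore $\R$. The spectrum is real by Theorem~\ref{main}(ii).

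For the last assertion, take the seed of Lemma~\ref{energies}, with $\rho=1$. Then $P$ has one zero $\epsilon_l$ in each finite band. Let $N$ be the matrix of $p+\vartheta$, whose determinant is $-E$. The polynomial matrix $T=(\adj\bar D)ND$ preserves the solutions for $H_0$. So $T=b-iqZ_0$ for some polynomials $b(E)$ and $q(E)$, and
\[
b^2-q^2R=\det T=-EP^2 .
\]
The two terms on the left have degrees of opposite parity, so $q=\pm1$ and $\deg b\le n$. Changing the sign of $T$ if necessary, we take $q=1$.

Now $R=b^2+EP^2$, so $b(\epsilon_l)^2=R(\epsilon_l)\ge0$. This value is nonzero, since $R$ has no double zero. As $b^2$ is a real polynomial, it follows that $b$ is real. The zeros of $R$ are nonpositive, and we write them as $-\kappa_j^2$. The identity $R=(b+ikP)(b-ikP)$ then gives (\ref{bP}) for suitable signs of the $\kappa_j$.

The solution that $A$ annihilates at $\epsilon_l$ is also annihilated by $T$, so it is a multiple of (\ref{ul}). Thus $A$ is the operator of the first part. Since a Wadati potential determines its profile when that profile is nonconstant, (\ref{formula}) follows.
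\end{proof}

\subsection{First-order profiles and spectral engineering}

For $n=1$, write $R=E^3+r_1E^2+r_2E+a_0^2$ and $a=\vartheta E+a_0$. Equations (\ref{system}) and (\ref{squares}) reduce to
\be
\vartheta_{xx}+2\vartheta^3-2r_1\vartheta+4a_0=0,\qquad
\vartheta_x^2=4r_2-(r_1-\vartheta^2)^2-8a_0\vartheta .
\label{first}
\ee
The first is the stationary cubic Schr\"odinger equation of \cite{RC} with a constant drive added.

Nonreal zeros of a real cubic are simple. By Theorem~\ref{main}, a nonconstant solution of (\ref{first}) therefore has a real seed exactly when $R=\prod_{j=0}^2(E+\kappa_j^2)$ with real $\kappa_j$. Choose the signs so that $a_0=-\kappa_0\kappa_1\kappa_2$. The roots of the quartic in (\ref{first}) are then
\[
\kappa_0+\kappa_1+\kappa_2,\quad \kappa_0-\kappa_1-\kappa_2,\quad -\kappa_0+\kappa_1-\kappa_2,\quad -\kappa_0-\kappa_1+\kappa_2 ,
\]
and any four real numbers with zero sum arise in this way. So \emph{the nonconstant first-order partners are exactly the solutions of (\ref{first}) whose quartic has four real roots}.

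The triple $(0,\kappa/2,\kappa/2)$ gives the bright soliton of \cite{RC}. Triples $(0,\kappa_1,\kappa_2)$ with $0<\kappa_1<\kappa_2$ give dnoidal waves, and $(1,1,1)$ gives the rational profile $4/(1+4x^2)-1$. In contrast, the cnoidal wave $\sqrt m\operatorname{cn}(x,m)$, $0<m<1$, has the quartic $(m-\vartheta^2)(1-m+\vartheta^2)$. It has no real seed at any order.

For $n=1$, formula (\ref{formula}) reads $\vartheta=\vartheta_0-2\lambda_1/F_0$, with $\vartheta_0=\kappa_0+\kappa_1+\kappa_2$. This is the relation between $\vartheta$ and $\alpha^2$ found in \cite{RC}. The free particle is the only seed there because of the choice $\vartheta_0=0$, which is therefore a real restriction.

Higher orders allow the spectrum to be prescribed. Let $\Sigma$ consist of a half-line $[E_*,\infty)$, with $E_*\le0$, and finitely many disjoint compact intervals and points below it. List the endpoints as $-\kappa_j^2$ with $\kappa_j\ge0$, counting isolated points twice. At most one $\kappa_j$ vanishes, so $b$ and $P_\kappa$ have no common zero. The even profile generated by (\ref{bP}) then has spectral polynomial (\ref{Rk}), and its spectrum is $\Sigma$. By Theorem~\ref{main}, these sets are all the real spectra of Wadati partners of real potentials.

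\subsection{Optical lattices}

Let $V$ have period $\ell$. Let $M(x,E)$ be the transfer matrix from $x$ to $x+\ell$, and put $\Delta=\frac12\operatorname{tr}M$. Also for complex $V$, the spectrum is $\Delta^{-1}([-1,1])$ \cite{Rof63}.

\begin{theorem}\label{lattice}
Consider Wadati potentials whose profiles have period $\ell$.
\begin{enumerate}
\item[(i)] The spectrum is real if and only if $V$ is a Darboux partner of a real potential. The seed can then be chosen with period $\ell$, with the same $\Delta$, and with real factorization energies.
\item[(ii)] A subset of $\R$ is the spectrum of such a lattice if and only if it contains $[0,\infty)$ and is the spectrum of a real potential of period $\ell$. The lattice can be chosen parity-time symmetric.
\item[(iii)] $H$ is similar to a self-adjoint operator if and only if $V$ has finite genus and all zeros of $R$ are real and simple. Apart from constants, these profiles are exactly those of (\ref{formula}) with distinct $\kappa_j^2$ and with $V_0$ of period $\ell$.
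\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: finite genus.} Let $V$ be either a Wadati lattice with real spectrum, or a real periodic potential whose spectrum contains $[0,\infty)$. We show that $V$ has finite genus; compare \cite{BOT,Hoc65}.

For $E>0$, the system (\ref{ZS}) conserves the positive form $E|\psi|^2+|\chi|^2$. So in the Wadati case $\Delta\in[-1,1]$ for $E>0$, and $M=\pm I$ at every positive zero of $1-\Delta^2$. For the real potential these zeros are closed gaps, and the same statements are classical. In both cases the positive zeros have even order. The order is two, since otherwise $\Delta^{-1}([-1,1])$ would contain nonreal arcs. All remaining zeros are real and nonpositive, and they are finite in number because $\Delta\to\infty$ as $E\to-\infty$.

The entire function $1-\Delta^2$ has order $1/2$. By Hadamard's theorem it equals $h_1^2$ times a polynomial, where $h_1$ has exactly the positive zeros, each of them simple. Hence $(M-\Delta I)/h_1$ is entire. On the large circles $|k|\ell=(j+\frac12)\pi$, the standard asymptotics give
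\[
\|M\|\le C|k|e^{\ell|\im k|},\qquad |1-\Delta^2|\ge C^{-1}e^{2\ell|\im k|}.
\]
So $(M-\Delta I)/h_1$ is a nonzero polynomial matrix. It is traceless and preserves solutions, so $V$ has finite genus.

\emph{Step 2: transfer of the period.} Let $V$ be any potential of period $\ell$ and finite genus. Let $\tilde V$ have an Ermakov polynomial whose invariant is the spectral polynomial $R$ of $V$. We show that $\tilde V$ has period $\ell$ and the same $\Delta$.

The minimal $Z$ is unique, so it is periodic and commutes with $M$. Since $Z$ is traceless and never zero,
\be
M=\Delta I+hZ,\qquad 1-\Delta^2=h^2R,
\label{M}
\ee
with $h(E)$ entire. The multiplier of the Bloch wave is $\mu=\Delta+ihw=e^{ik\ell}(1+O(1/k))$. The entire matrix $\tilde M=\Delta I+h\tilde Z(0,E)$ has determinant one. Therefore
\[
G=\tilde\Phi(x+\ell)\,\tilde M^{-1}\,\tilde\Phi(x)^{-1}
\]
is entire, and it maps $\tilde\psi(x,k)$ to $\mu^{-1}\tilde\psi(x+\ell,k)$. By (\ref{bloch}), $G_{11}+G_{12}\tilde m(x,\pm k)=1+O(1/k)$. Liouville's theorem gives $G_{11}=1$ and $G_{12}=0$. Thus $\tilde\psi(x+\ell,k)=\mu\tilde\psi(x,k)$, which proves both assertions. If $\tilde V$ is a Wadati potential, its profile is bounded and has a periodic derivative, so it is periodic too.

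\emph{Step 3: parts (i) and (ii).} If the spectrum is real, Step 1 and Lemma~\ref{spectrum} show that $R$ exists and has only real zeros. Lemma~\ref{energies} gives a seed with real factorization energies, and Step 2 applies to it. Conversely, suppose that $V$ has a real seed. Theorem~\ref{main}(i) allows us to use Lemma~\ref{energies}, and Step 2 shows that $\Delta$ is the discriminant of a real potential. The spectrum is then real. This proves (i), and also the necessity in (ii).

Let $V_0$ be real, of period $\ell$, with $[0,\infty)\subset\Sp(H_0)$. By Step 1 and (\ref{M}), it has finite genus and $R_0\ge0$ on $[0,\infty)$. The proof of Theorem~\ref{main}(iii) gives an even profile with an Ermakov polynomial of invariant $R_0$. Step 2 completes (ii).

\emph{Step 4: part (iii).} An operator is similar to a self-adjoint one exactly when it is a spectral operator of scalar type with real spectrum \cite{Wer54}. Gesztesy and Tkachenko \cite{GT09} proved that a periodic $H$ is of scalar type exactly when the three functions
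\[
\frac{M_{12}}{\Delta_E},\qquad \frac{M_{21}}{(1+|E|)\Delta_E},\qquad \frac{M_{11}-M_{22}}{(1+|E|^{1/2})\Delta_E},
\]
taken at $x=0$, are bounded on the spectrum. Here $\Delta_E=d\Delta/dE$.

We may assume that the spectrum is real, so that (\ref{M}) holds. For large $|k|$ we have $\mu=e^{i\theta}$, with $\theta=k\ell+O(1/k)$ holomorphic in $k$. Then $\Delta=\cos\theta$ and $hw=\sin\theta$, so $h/\Delta_E=-1/(w\theta_E)=O(E^{-n})$. By (\ref{Z}), the three bounds hold at large energy. As $Z$ never vanishes, the criterion says that $h/\Delta_E$ has no pole on the spectrum.

By (i), $\Delta$ is the discriminant of a real potential. The zeros of $\Delta_E$ on the spectrum are thus simple. They are exactly the multiple zeros of $1-\Delta^2=h^2R$, all of which are double. At such a point, either $h=0$ and $R\ne0$, or $h\neq0$ and $R$ has a double zero. So the criterion holds exactly when the zeros of $R$ are simple.

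Theorem~\ref{explicit} and Step 2 show that these profiles have the stated form. Conversely, a profile (\ref{formula}) with distinct $\kappa_j^2$ has genus at most $n$, so by (\ref{same}) its spectral polynomial is (\ref{Rk}). If $V_0$ has period $\ell$, so does the profile, by Step 2.
\end{proof}

Any square-summable nonnegative sequence is the sequence of gap lengths of a real, locally square-integrable potential of period $\ell$ \cite{GT84}. That potential is smooth if only finitely many gaps are open \cite{Hoc65}. After a constant shift of the energy, part (ii) applies. Hence \emph{any finite list of gap widths is realized by a parity-time symmetric Wadati lattice with real spectrum and prescribed period}. In the lattices of part (iii), the power of every beam stays between fixed multiples of its initial value at all propagation distances.

\section{Conclusion}
\label{end}

A Wadati potential comes from a real potential by a Darboux transformation exactly when it has finite genus and real branch points. The genus is the least order. The spectrum is real exactly when the factorization energies can be chosen real. The admissible seeds are the real potentials of finite genus with no gap at positive energy, and the pair formed by the free particle and the bright soliton is the simplest nonconstant example.

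For lattices, this construction yields every Wadati potential with real spectrum. Periodicity cannot simply be dropped from that statement. A smooth single-lobe bump of compact support has real spectrum \cite{Kla02}, but it is not analytic, so it has no real seed. We have not treated singular seeds or transformations of infinite order.

\appendix
\section{Zeros of the spectral polynomial and the spectrum}
\label{app}
\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}

Both proofs use the following observation. \emph{If $V$ and the coefficients of its minimal matrix $Z$ are bounded, then every zero $E_*$ of $R$ lies in $\Sp(H)$.}

Indeed, $Z(0,E_*)$ is a nonzero nilpotent matrix. It can be written as $vv^TJ$, with $v\neq0$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Since $\det\Phi=1$, we get $Z(x,E_*)=(\Phi v)(\Phi v)^TJ$. So there is a nonzero solution $\psi$ with $\psi$ and $\psi_x$ bounded. Either $\psi$ is an eigenfunction, or its normalized cutoffs to growing intervals are approximate eigenfunctions.

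\begin{proof}[Proof of Lemma~\ref{realseed}]
Let $V$ be real. The minimal polynomial $F=\sum_{j=0}^n\phi_jE^{n-j}$ is real by uniqueness. For $n=0$ the potential is constant, so let $n\ge1$. Let $r_1$ be the coefficient of $E^{2n}$ in $R$. Equations (\ref{Z}) and (\ref{R}) give
\be
V=2\phi_1-r_1,\qquad \phi_j'''=4V\phi_j'+2V'\phi_j-4\phi_{j+1}',\qquad \phi_{n+1}=0 .
\label{coeff}
\ee
Define
\[
B(x)=\max_{1\le j\le n,\;0\le r\le2}|\phi_j^{(r)}(x)|^{1/(2j+r)} .
\]
It suffices to prove that $B$ is bounded. Then $H$ is self-adjoint, and the observation applies.

Consider first a real solution of (\ref{coeff}), not necessarily minimal, with $B$ bounded and $R=E^{2n+1}$. The estimate (\ref{bloch}) is then uniform in $x$. For large $\im k$, the functions $m(x,\pm k)$ are therefore the logarithmic derivatives of the solutions that decay at $\pm\infty$. By Weyl theory their difference, $2iE^{n+1/2}/F(x,E)$, is a Herglotz function of $E$. The modulus of a nonzero Herglotz function at $E=i\eta$ is at least a positive multiple of $\eta$ as $\eta\downarrow0$. Hence $E^n$ divides $F$, and $B\equiv0$.

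Now suppose that $B$ is unbounded. We use the doubling argument of \cite{PQS07}. For each integer $\nu\ge1$ there is a point $x_\nu$ with
\[
B_\nu:=B(x_\nu)\ge\nu,\qquad B(x)\le2B_\nu\quad\text{for }|x-x_\nu|\le\nu/B_\nu .
\]
Otherwise, repeated doubling would produce a convergent sequence of points along which the continuous function $B$ tends to infinity.

The functions $B_\nu^{-2j}\phi_j(x_\nu+x/B_\nu)$ solve (\ref{coeff}) with $r_1$ replaced by $r_1/B_\nu^2$. Their invariants $B_\nu^{-4n-2}R(B_\nu^2E)$ tend to $E^{2n+1}$. They and their first two derivatives are uniformly bounded on $[-\nu,\nu]$, and (\ref{coeff}) bounds the higher derivatives. A subsequence converges to a real solution on $\R$ with invariant $E^{2n+1}$, $B\le2$ and $B(0)=1$. This contradicts the case treated first.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{spectrum}]
All coefficients are bounded by Section~\ref{profile}, so the observation gives the first assertion. Assume now that the zeros of $R$ are real. Put $\Sigma=\{E\in\R:R\ge0\}$, which contains $[0,\infty)$.

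Let $\Phi(x,\xi,E)$ be the transfer matrix of (\ref{ZS}) from $\xi$ to $x$. For real $E$, that system conserves the Hermitian forms with matrices
\[
\diag(E,1),\qquad \diag(E,1)\,L=\begin{pmatrix}-Ea&EF\\E\bar F&a\end{pmatrix}.
\]
The first is definite for $E>0$. The second has determinant $-ER$, so it is definite when $E<0$ and $R>0$. Consequently, for some $C$ and $N_0$ independent of $x$ and $\xi$,
\be
\|\Phi(x,\xi,E)\|^2\le \frac{C(1+|E|)^{N_0}}{|ER(E)|},\qquad E\in\Sigma,\quad ER(E)\ne0 .
\label{bound}
\ee
All solutions are bounded at these energies. Together with the first assertion and the closedness of the spectrum, this gives $\Sigma\subset\Sp(H)$.

The domain $\Omega=\C\setminus\Sigma$ is connected. It carries holomorphic branches of $k=\sqrt E$, with $\im k>0$, and of $w=\sqrt R\sim kE^n$. The branch of $w$ exists because each bounded component of $\Sigma$ contains an even number of zeros, counted with multiplicity. For $x\ge\xi$ and a large fixed integer $N_1$, set
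\[
T(E)=ER(E)\,(k+i)^{-N_1}\,\Phi(x,\xi,E)\bigl(wI+L(\xi,E)\bigr).
\]
The range of $wI+L$ is the line of the Bloch wave (\ref{bloch}), and the estimate there is now uniform in $x$. For fixed $x$ and $\xi$, it follows that $T\to0$ as $E\to\infty$ in $\Omega$. On $\Sigma$, Eq.~(\ref{bound}) bounds the limiting values of $\|T\|$ independently of $x$ and $\xi$. The maximum principle gives $\|T\|\le C$ throughout $\Omega$, with $C$ independent of $x$ and $\xi$.

On a fixed disc centred far out on the negative axis, (\ref{bloch}) gives $\|T\|\le Ce^{-(x-\xi)}$. The two-constants theorem then yields
\[
\|T(E)\|\le Ce^{-\gamma(E)(x-\xi)},\qquad \gamma(E)>0,
\]
at every $E\in\Omega$. The same argument applies to $wI-L$ for $x\le\xi$. The complementary projections $(wI\pm L)/2w$ thus define a Green kernel that decays exponentially in $|x-\xi|$, uniformly on the line. It is the kernel of a bounded inverse of $H-E$. Hence $\Sp(H)=\Sigma$.
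\end{proof}

\end{document}
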